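\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\disc}{disc}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\FN}{\mathcal F^N}
\newcommand{\Ft}{\widetilde{\mathcal F}}
\newcommand{\VV}{\mathsf V}
\newcommand{\Sy}{\mathfrak S}

\title[Nikulin surfaces beyond genus 8]{Geometry of Nikulin surfaces beyond genus 8 and rationality of their moduli}
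\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the birational type of the moduli space $\FN_g$ of complex Nikulin surfaces of genus $g$. Such a surface is a K3 surface $S$ with a primitive nef class $L$, $L^2=2g-2$, and a class $M$ such that $2M\sim N_1+\dots+N_8$. Here the $N_i$ are disjoint smooth rational curves orthogonal to $L$. We always deal with the \emph{standard} component, where $L,M,N_1,\dots,N_8$ span a primitive sublattice of $\Pic S$. It is irreducible of dimension $11$, and it is the only component when $g$ is even, \cite{vGS,GS}.

Farkas and Verra proved that $\FN_g$ is unirational for $g\le 7$, \cite{FV1,FV2}. Verra proved that $\FN_8$ is rational, and asked about rationality in lower genus, \cite{Ve}. The non-standard components of genus $7$, $9$ and $11$ are treated in \cite{KLV}. We know of no earlier rationality or unirationality result for the standard component in genus $g\ge 9$. We prove the following.

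\medskip\noindent
THEOREM I. {\it $\FN_g$ is rational for $2\le g\le 6$ and for $g=10,12,14,18$.}

\medskip\noindent
THEOREM II. {\it $\FN_g$ is unirational for $g=9,11,13,15,16,22,24$.}

\medskip
Together with \cite{Ve,FV2}, this shows that $\FN_g$ is rational for every even $g\le 14$ and unirational for every $g\le 16$.

Theorem I is proved by constructing birational maps to one variety, the moduli space $\mathcal Q$ of pairs formed by a rational normal quartic and a quadric in $\PP^4$. The case $g=2$ is known, cf.\ \cite{Ma}, and for $g=3,4,6$ little has to be added to the models of \cite{vGS,GS,FV1}. In genus $12$ the K3 cover of $S$ lies in the square of the quintic Del Pezzo threefold. In genus $14$ and $18$ the surface is a double cover of a Del Pezzo surface of degree two. We encode it by a rank two bundle with a twisted endomorphism, and resolve this bundle by a three-block exceptional collection in the sense of \cite{KN}. In genus $10$ we use quartic surfaces with seven nodes and a line. A relation between seven-nodal quartics and generalized Nikulin surfaces is observed in \cite{CGKK}.

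For most of Theorem II the point is to obtain several of the curves $N_i$ at once, without ordering them, from linear conditions. In genus $13$ they are rulings of a scroll, an idea taken from \cite{Ve}. In genus $9,15,16,22,24$ they come from the nodes that a surface must acquire in order to contain a double curve.

One would like to know exactly when $\FN_g$ is rational or unirational, and we fall short of this. Verra's question remains open for $g=7$. We do not decide rationality in the genera of Theorem II, and we prove nothing for $g=17,19,20,21,23$ or $g\ge 25$.

\section{Notations and preliminary results}

Let $\mathbb L$ be the Nikulin lattice, spanned by $M$ and the $N_i$, and let $\Lambda_g=\ZZ L\oplus\mathbb L$. Ordering the $N_i$ gives a cover $\Ft_g\to\FN_g$ with group $\Sy_8$. The variety $\Ft_g$ is irreducible and birational to the moduli space of $\Lambda_g$-polarized K3 surfaces, \cite{Do}. The group $O(\Lambda_g)$ acts birationally on it, through its action on the discriminant form. The isometry $-1$ and the reflections in roots, that is in $(-2)$-classes, act trivially. The isometry group of the discriminant form of $\mathbb L$ is $\Sy_8$.

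When we start from a Nikulin surface $S$, it is very general, so that $\Pic S=\Lambda_g$. Our constructions are algebraic and depend on open conditions, so they define rational maps. A rational map between irreducible varieties of equal dimension is birational if it is injective on very general points. In counting dimensions we use that a polarized K3 surface has finitely many automorphisms.

For $a\in\ZZ^8\cup(\ZZ+\frac12)^8$ put $L(a)=L-\sum a_iN_i$ and $|a|^2=\sum a_i^2\in\ZZ$. The next lemma extends an argument of \cite{FV2}.

\begin{lemma}\label{La}
Assume $a_i\ge0$ for all $i$. Then $L(a)$ is nef if $|a|^2<g$, it is the class of a smooth rational curve if $|a|^2=g$, and it is not effective if $|a|^2>g$.
\end{lemma}
\begin{proof}
The only curves orthogonal to $L$ are the $N_i$. Hence an effective divisor of class $L(a)$ is the sum of some $N_i$ and of one irreducible curve $L(b)$, where $b_i\ge a_i$ and $|b|^2\le g$. With Riemann--Roch this gives the last two assertions. If $|a|^2<g$ and $b\ne a$, then $L(a)L(b)\ge|a-b|^2-1\ge0$, which gives the first.
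\end{proof}

We denote by $T=G(1,4)\cap\PP^6$ the smooth quintic Del Pezzo threefold, by $Q^3$ the smooth quadric threefold and by $\VV_n$ the space of binary forms of degree $n$. Recall that $T$ is unique up to $\PGL(5)$, and that $\Aut T=\PGL(2)$ acts on $\CC^5$ as on $\VV_4$.

\begin{lemma}\label{model}
Let $S$ be any K3 surface with $\Pic S=\ZZ H+P$, where $P$ is negative definite and $H$ is nef. If $H^2=4$, $6$ or $10$, then $|H|$ maps $S$ birationally onto a normal anticanonical surface $\overline S$ in $\PP^3$, $Q^3$ or $T$ respectively. The roots orthogonal to $H$ lie in $P$.
\end{lemma}
\begin{proof}
For $x=nH+\nu$, with $0\ne\nu\in P$, we have
\begin{equation}\label{hodge}
(xH)^2-H^2x^2=(\nu H)^2-H^2\nu^2\ge 2H^2 .
\end{equation}
If $x$ is a root orthogonal to $H$, this forces $\nu H=0$ and so $n=0$. It also excludes isotropic classes of positive degree at most $2$, $3$, $4$ respectively. For $H^2=10$ it excludes $x^2=2$, $xH=5$ as well. The first two cases now follow from \cite{SD}, since the planes of a singular quadric would cut a pencil of curves of degree at most $3$. In the third case, the absence of these classes implies that $\overline S$ is a quadratic section of a smooth quintic Del Pezzo threefold, see \cite{Mu} and \cite[\S2]{GLT}.
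\end{proof}

Put $\mathcal Q=\PP(\Sym^2\VV_4)/\PGL(2)$. Let $\mathcal R=\PP(\VV_2\otimes\Sym^2\CC^4)/(\PGL(2)\times\PGL(4))$ be the moduli space of nets of quadrics in $\PP^3$ with a conic in the net. Let $\mathcal{CO}$ be the moduli space of ordered Cayley octads, that is, of ordered base loci of such nets.

\begin{lemma}\label{Q}
$\mathcal Q$ is rational. It is birational to $\mathcal R$ and to $(\mathcal{CO}\times M_{0,8})/\Sy_8$.
\end{lemma}
\begin{proof}
We have $\Sym^2\VV_4\cong\VV_8\oplus\VV_4\oplus\VV_0\cong\Sym^4\VV_2$. The action of $\PGL(2)$ on $\PP(\VV_8)$ is generically free, with rational quotient, \cite{BK}. So $\mathcal Q$ is birational to a vector bundle over a rational variety. It is also the moduli space of pairs of a plane quartic and a conic. A general net is the same as a plane quartic with an even theta characteristic. Scorza's map is a $\PGL(3)$-equivariant birational map from quartics to quartics with an even theta characteristic, \cite{DK}. Hence $\mathcal Q$ is birational to $\mathcal R$.

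A general point of $\mathcal R$ is given by a symmetric $4\times4$ matrix $A(s)$ of quadratic polynomials. If $s_1,\dots,s_8$ are the roots of $\det A$, then
$$A(s)^{-1}=\sum\frac{v_iv_i^t}{s-s_i},\qquad v_i\in\ker A(s_i),\qquad \sum v_iv_i^t=0,$$
the last equality because $A^{-1}=O(s^{-2})$. The rows of the matrix $(v_1\dots v_8)$ are a basis of a maximal isotropic subspace of $\CC^8$. Changing the sign of $v_1$ exchanges the two families of such subspaces. So the tuples $(v_iv_i^t,s_i)$ lie in an irreducible variety of dimension $22+8=30$. They determine $A$, hence they are dense in it. A general Cayley octad satisfies a unique relation $\sum v_iv_i^t=0$, up to a scalar. Therefore $A\mapsto\{([v_i],s_i)\}$ induces the last birational map.
\end{proof}

\section{Nikulin surfaces of genus $g\le6$ and of genus $12$}

In this section we start from equations, so we must check that the surfaces are standard. This is automatic for even $g$. It also holds if the monodromy of the family acts on the $N_i$ as $\Sy_8$, because a non-standard surface singles out a partition of the $N_i$ of type $2+6$ or $4+4$, \cite{GS,KLV}.

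\begin{lemma}\label{cover}
Let $X$ be a K3 surface with a symplectic involution $\iota$. Let $H_1$ and $H_2=\iota^*H_1$ be nef and big, with $(H_1-H_2)^2=-4$. Let $S$ be the resolution of $X/\iota$ and $L$ the class induced by $H_1+H_2$. Then $(S,L,M)$ determines $(X,\iota,H_1)$ up to isomorphism.
\end{lemma}
\begin{proof}
It determines $X$, $\iota$ and $H_1+H_2$. The anti-invariant lattice of $\iota$ is $E_8(-2)$, \cite{vGS}. Two choices of $H_1$ give two roots $H_1-H_2$ of $E_8$ which are congruent modulo $2E_8$. These agree up to sign.
\end{proof}

\begin{theorem}
$\FN_g$ is rational for $2\le g\le6$.
\end{theorem}
\begin{proof}
For $g=2$ the surface is a double plane branched along a conic and a quartic, \cite{vGS,GS}. So $\FN_2$ is birational to $\mathcal Q$.

For $g=3$ take a general conic $Q_1+2sQ_2+s^2Q_3$ of quadrics in $\PP^3$. The quartic $Q_1Q_3=Q_2^2$ has an even set of nodes at the eight base points of the net, \cite{GS}, and their monodromy is $\Sy_8$. It determines the net and the conic. So $\FN_3$ is birational to $\mathcal R$.

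For $g=4$ let $X\subset\PP^2\times\PP^2$ be cut by general symmetric forms of bidegree $(1,1)$ and $(2,2)$, as in \cite{vGS}. The first has stabilizer $\PGL(2)$. Modulo the first, the second is an element of $\Sym^2\VV_4$. Here $H_1^2=2$ and $H_1H_2=4$, so $\mathcal Q\dashrightarrow\FN_4$ is birational by Lemma \ref{cover}.

For $g=5$ let $P$ be the variety of pairs $(p,\lambda)$, where $p\in\PP(\VV_5)$ and $\lambda\subset\PP(\VV_4)$ is a line containing the partial derivatives of $p$. It is the blow-up of $\PP^5$ along the rational normal quintic $\Gamma$. Let $E$ be the exceptional divisor, $L$ the hyperplane class and $\UU$ the tautological rank two bundle. Then $\det\UU^*=2L-E$ and $-K_P=3(2L-E)$. A general quadric $Q\subset\PP(\VV_4)$ gives a section of the globally generated bundle $\Sym^2\UU^*$. Its zero locus $S$ is smooth, has trivial canonical class and is transversal to $E$.

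The curve $S\cap E$ consists of eight conics $N_i$, parametrizing the lines of $Q$ through its eight points on the rational normal quartic. Their monodromy is $\Sy_8$. The map $S\to\PP^5$ contracts them, and its image is a complete intersection of three quadrics. So $S$ is a K3 surface and $L^2=8$. The class $L$ is primitive because $|L|$ is birational. The lines of $Q$ form a $\PP^3$ on which $\det\UU^*=\OO(2)$, hence $\sum N_i$ is even. Finally, $\Gamma$ is the only rational normal quintic through the eight nodes, and $Q$ is swept out by the lines $\lambda$ of $S$. Hence $\mathcal Q\dashrightarrow\FN_5$ is birational.

For $g=6$ it is proved in \cite{FV1}, see also \cite[\S2]{FV2}, that $\FN_6$ is birational to the quotient of the Grassmannian of subspaces $\PP^6\subset\PP(\wedge^2\CC^5)$ by $\Aut Q^3$. Fixing the subspace, that is $T$, instead of the quadric identifies this quotient with $\mathcal Q$.
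\end{proof}

\begin{theorem}
$\FN_{12}$ is rational.
\end{theorem}
\begin{proof}
View the points of $T$ as two-dimensional subspaces of $\CC^5$. For a general symmetric form $q$ put
$$X=\{(a,b)\in T\times T : q(a,b)=0\}.$$
This is the zero locus of a section of $\NN=\UU^*\boxtimes\UU^*$, and $\det\NN=-K_{T\times T}$. Symmetric forms generate $\NN$ off the diagonal, so $X$ is a smooth surface there. It meets the diagonal in $c_3(\Sym^2\UU^*)=8$ points $(a,a)$. At each of them the differential of the section is the direct sum of an isomorphism $T_aT\to\Sym^2a^*$ and of the map
$$T_aT\to\wedge^2a^*,\qquad \theta\mapsto q(\theta x,y)-q(x,\theta y).$$
The vanishing of the latter is a proper condition on the forms with $q|_a=0$. So $X$ is smooth, $K_X=0$, and the involution $\iota$ exchanging the factors has eight fixed points.

The variety of triples $([q],a,b)$ is irreducible. Indeed all its components have dimension at least $16$, and the part over the diagonal has dimension $14$. Hence the monodromy is transitive on the components of $X$, and each of them contains a fixed point. An involution with a nonempty finite fixed locus has $8$ fixed points on a K3 surface and $16$ on an abelian surface. So $X$ is a connected K3 surface and $\iota$ is symplectic.

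On $T$ we have $c_1(\UU^*)=H$, $c_2(\UU^*)=2l$ and $H^2=5l$, where $l$ is a line. Thus
$$[X]=12\,l\times l+2\,\mathrm{pt}\times H+2\,H\times\mathrm{pt},\qquad H_1^2=10,\qquad H_1H_2=12.$$
So $L^2=22$, and we obtain a map $\mathcal Q\dashrightarrow\FN_{12}$. By Lemma \ref{cover} it remains to recover $q$ from $(X,\iota,H_1)$.

The fibres of the first projection $X\to T$ are linear spaces. So it is birational onto a quadratic section $\overline X$ of $T$, and it is given by $|H_1|$. The five Pfaffian equations of $T$ span the space of quadrics involved in the linear syzygies of $\overline X$. Therefore $(X,\iota,H_1)$ determines $X\subset T\times T$ up to $\Aut T$. By Bott's theorem $\UU$, $\UU\otimes\UU$ and $\UU(-1)$ are acyclic on $T$. Hence $\wedge^i\NN^*\otimes\NN$ is acyclic for $i=2,3,4$. Since $\NN$ is simple, the Koszul complex gives $h^0(\mathcal I_X\otimes\NN)=1$. So $X$ determines $[q]$.
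\end{proof}

\section{Nikulin surfaces of genus $11$, $14$, $18$ and Del Pezzo surfaces}

Put $d=g-1$. For $d=10,13,17$ take $(a,b)=(1,3),(5,18),(1,4)$ respectively, so that $da^2-b^2=1$. The classes
$$h=aL-bN_8,\qquad \xi=bL-daN_8$$
satisfy $h^2=2$, $\xi^2=-2d$, $h\xi=0$ and $N_8=bh-a\xi$. Since $a$ is odd, $I=\langle h,N_1,\dots,N_7\rangle$ is primitive. Put $H=3h-N_1-\dots-N_7$. No root is orthogonal to $H$: it would lie in $I$, where $H^\perp=E_7(-2)$. Changing the marking by reflections, we assume in this section that $H$ is ample.

By the Torelli theorem $S$ has an involution $\tau$ with invariant lattice $I$. By \cite{Ni} its fixed locus is a curve of genus $3$, and the quotient $\pi:S\to Y$ is a rational surface with $\pi^*\Pic Y=I$. A $(-2)$-curve on $Y$ would split in $S$ and give a class of square $-4$ in $\ZZ\xi$. So $Y$ is a Del Pezzo surface of degree two.

The ample cone of $Y$ is a chamber for the classes of square $-1$, and it contains the class inducing $H$. It follows that $h=\pi^*\ell$ and $N_j=\pi^*e_j$, where $\ell,e_1,\dots,e_7$ is the basis of a blow-down $\beta:Y\to\PP^2$. With $K=K_Y$, we have $H=-\pi^*K$ and
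$$\Pic S=\Big\{\tfrac12(\pi^*C+m\xi) : C\equiv m\big(b\ell+\textstyle\sum e_j\big) \bmod 2\Big\}.$$
An irreducible curve in such a class has $H$-degree $k=-KC$, and the Hodge index theorem gives
\begin{equation}\label{deg}
k^2\ge 2C^2\ge 2dm^2-8 .
\end{equation}

For $D\in\Pic S$, the rank two bundle $E=\pi_*\OO_S(D)$ is a module over $\pi_*\OO_S=\OO_Y\oplus K$. This structure is a traceless map $\phi:E\to E(-K)$, and $\det\phi$ is the equation of the branch curve. So $(Y,E,[\phi])$ determines $(S,D)$.

\begin{theorem}
$\Ft_{11}$ is rational. Hence $\FN_{11}$ is unirational.
\end{theorem}
\begin{proof}
For odd $m$ we have $C\equiv K$ modulo $2$, so $C^2\equiv2$ modulo $8$. By \eqref{deg}, curves with $m$ odd have degree at least $5$, and curves with $m\ne0$ even have degree at least $9$. So neither $D=\frac12(H+\xi)$ nor $2H+\xi$ is effective.

The bundle $E=\pi_*\OO_S(D)$ has $c_1=0$, $c_2=2$ and no sections. It is trivial on each $e_j$, because $\pi^{-1}(e_j)\cong\PP^1$ has degree one on $D$. Thus $E$ is the pull-back of a stable bundle on $\PP^2$. Such bundles are classified by their conic of jumping lines, \cite{Ba}. The sequence
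$$0\to\OO_S(H)\to\pi^*E^*(D+H)\to\OO_S(2H+\xi)\to0$$
gives $\dim\Hom(E,E(-K))=4$. Since $h^0(-K)=3$, the bundle $E$ determines $[\phi]$. So $\Ft_{11}$ is birational to the space of seven points and a conic modulo $\PGL(3)$, that is, to $(\PP^2)^3\times\PP^5$.
\end{proof}

From now on $d=13$ or $17$. We take
$$D=\tfrac12\big(\pi^*(\ell-K)+\xi\big),\qquad E=\pi_*\OO_S(D+H).$$
Then $DH=5$ and $c_1(E)=\ell-2K$. By \eqref{deg}, curves with $m\ne0$ have degree at least $5$ if $d=13$, and at least $6$ if $d=17$. So a line bundle contained in $E$ has anticanonical degree at most $2$, while $E$ has slope $7/2$. Hence $E$ is stable.

Let $G\cong\Sy_8$ be generated by the permutations of the $e_j$ and by the reflection in $\alpha=2\ell-e_1-\dots-e_6$. It is the stabilizer of $\ell$ modulo $2$ in $W(E_7)$, so it acts on $\Lambda_g$ fixing $\xi$. It acts trivially on the odd part of the discriminant group. On the $2$-part, whose isometry group is $\Sy_8$ as $d$ is odd, it acts faithfully because its subgroup $\Sy_7$ does. Therefore $\FN_g$ is birational to $\Ft_g/G$.

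\smallskip
We recall some facts on Clifford algebras from \cite[\S3]{Ku}. Let $A\subset\Sym^2W^*$, with $\dim W=4$, be a net with smooth discriminant quartic. Its Clifford sheaves on $\PP(A)$ are
$$\mathcal C_0=\OO\oplus\wedge^2W(-1)\oplus\OO(-2),\quad \mathcal C_1=(W\otimes\OO)\oplus\wedge^3W(-1),\quad \mathcal C_{i+2}=\mathcal C_i(1).$$
The algebra $\mathcal C_0$ is an Azumaya algebra over the double plane $Y$ branched along the quartic. It splits since $Y$ is rational. So the $\mathcal C_i$ correspond to rank two bundles $\BB_i$ on $Y$, defined up to a common twist, with
$$\Ext^p(\BB_i,\BB_j)=H^p(\mathcal C_{j-i}),\qquad \BB_{i+2}=\BB_i(-K),\qquad c_1(\BB_{i+1})=c_1(\BB_i)-K.$$
Composition is Clifford multiplication. In particular $W=\Hom(\BB_{-1},\BB_0)$, the net is the quadratic map $\det:W\to H^0(-K)=A^*$, and $w\otimes w'\mapsto w\wedge w'$ is the natural surjection
\begin{equation}\label{cliff}
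W\otimes W\longrightarrow\Hom(\BB_{-1}^{\otimes2},\det\BB_0)=A^*\oplus\wedge^2W.
\end{equation}

The $\BB_i$ are exceptional. Hence they are stable and determined by $c_1$, \cite[1.3]{KN}, and $4c_2-c_1^2=3$. The classes in $\Pic Y/2$ of square $1$ modulo $4$ are the $72$ classes of the pull-backs of a line. So we can normalize $\BB_0=\beta^*T_{\PP^2}(-1)$ for some blow-down $\beta$. Every smooth quartic is the discriminant of $36$ nets, and the monodromy is transitive on the blow-downs, \cite[Ch.~IX]{DO}. So every pair $(Y,\ell \bmod 2)$ arises from a net, which it determines. We apply this to our pair.

Put $L_j=\OO_Y(\ell-e_j)$ for $j\le7$, and $L_8=\OO_Y(-K)$. Changing the basis by the reflection in $\alpha$ exchanges $L_7$ and $L_8$, and twists $E$ and all the $\BB_i$ and $L_i$ by $\OO_Y(\alpha)$. There are exact sequences
$$0\to L_i^*(\ell)\to\BB_0\to L_i\to0,$$
evident for $i\le7$ and obtained by this symmetry for $i=8$. The compositions $\BB_{-1}\to L_i^*(\ell)\to\BB_0$ are the eight base points of the net. This recovers the classical $\Sy_8$-equivariant identification of the moduli space of marked surfaces $Y$ with $\mathcal{CO}$.

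By stability and Riemann--Roch,
$$(\BB_{-1},\BB_0,L_1,\dots,L_8)\quad\text{and}\quad(\BB_0,L_1,\dots,L_8,\BB_1)$$
are exceptional collections. They have maximal length, so they are full, \cite{KO}. Riemann--Roch also gives $\chi(L_i,E)=(17-d)/4$ and $\chi(\BB_1,E)=(13-d)/2$.

\begin{lemma}\label{res}
There are exact sequences, unique up to isomorphism, with $\dim P=3$ and $\dim U=2$:
\begin{align*}
&0\to P\otimes\BB_0\to L_1\oplus\dots\oplus L_8\to E\to0 &&(d=13),\\
&0\to U\otimes\BB_{-1}\to P\otimes\BB_0\to E\to0 &&(d=17).
\end{align*}
\end{lemma}
\begin{proof}
Let $d=17$. The class $D+H-\pi^*L_i$ has $m=1$, degree $5$ and $\chi=0$, so it is acyclic. Hence $E\in\langle\BB_{-1},\BB_0\rangle$.

Let $d=13$. Stability gives $\Ext^2(\BB_1,E)=0$. A nonzero map $\BB_1\to E$ is a section of the semistable bundle $\mathcal G=\pi^*\BB_{-1}^*(D)$, which has $c_1=2H+\xi$ and $c_2=-1$. Its divisor of zeros $\Delta$ has degree $k\le4$, so $\Delta\xi=0$. Then
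$$c_2(\mathcal G(-\Delta))=-1-2k+\Delta^2\le-1-2k+k^2/4<0,$$
which is absurd. So $\Ext^\bullet(\BB_1,E)=0$ and $E\in\langle\BB_0,L_1,\dots,L_8\rangle$.

Each of the two subcategories is the derived category of a quiver without relations. Since $E$ is simple, it is a shift of a representation. Its Chern character gives the dimensions, and the sign of its rank gives the shift.
\end{proof}

Put $\mathcal J=\OO_Y(K-\ell)$. Then $\phi$ is a section of $\Sym^2E\otimes\mathcal J$.

\begin{theorem}
$\FN_{14}$ is rational.
\end{theorem}
\begin{proof}
Put $F=\bigoplus L_i$. The first sequence is given by eight points $\lambda_i\in\PP(P^*)$. Their stabilizer in $\PGL(P)$ is trivial, as $E$ is simple. Twist by $\mathcal J$ the resolution
$$0\to\wedge^2(P\otimes\BB_0)\to P\otimes\BB_0\otimes F\to\Sym^2F\to\Sym^2E\to0.$$
By Serre duality the second term becomes acyclic, and the first has cohomology only in degree two, equal to $\Sym^2P$. For $i\ne j$, the bundle $L_i\otimes L_j\otimes\mathcal J$ is Serre dual to the ideal of a $(-1)$-curve, so it is acyclic. The sequence $0\to\wedge^2\BB_0\to\BB_0\otimes L_i\to L_i^2\to0$ shows that $L_i^2\otimes\mathcal J$ has only $H^1=\CC$. Comparing this sequence with the resolution by means of $\lambda_i$, we find
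$$H^0(\Sym^2E\otimes\mathcal J)=\ker\big(\Sym^2P\xrightarrow{\ (\lambda_i^2)\ }\CC^8\big).$$
So $[\phi]$ is a conic through the eight points.

Conics with eight points on them form an irreducible variety of dimension $13$, whose quotient by $\PGL(3)$ is birational to $M_{0,8}$. These data and the marked surface $Y$ determine $S$, and $6+5=11$. So we obtain a birational map $\Ft_{14}\dashrightarrow\mathcal{CO}\times M_{0,8}$. It is $G$-equivariant, and Lemma \ref{Q} applies.
\end{proof}

\begin{theorem}
$\FN_{18}$ is rational.
\end{theorem}
\begin{proof}
The second sequence is given by a three-dimensional subspace $\Pi\cong P^*$ of $U^*\otimes W$, and $\Ext^1(E,\BB_0)=(U^*\otimes W)/\Pi$. On this space, cup product and contraction with $\phi$ define a symmetric form with values in $H^2(\det\BB_0\otimes\mathcal J)=\CC$. Let $q$ be its pull-back to $U^*\otimes W$.

The connecting maps
$$H^0(E\otimes E\otimes\mathcal J)\to U\otimes H^1(\BB_{-1}\otimes E\otimes\mathcal J)\to U\otimes U\otimes H^2(\BB_{-1}^{\otimes2}\otimes\mathcal J)$$
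are injective, since $H^0(\BB_0^{\otimes2}\otimes\mathcal J)=H^1(\BB_{-1}\otimes\BB_0\otimes\mathcal J)=0$. The form $q$ is obtained from the image of $\phi$ by the dual of \eqref{cliff}. So $q$ determines $\phi$, and in any basis of $U^*$ it has the shape
$$q=\begin{pmatrix}A_1&B\\ B^t&A_2\end{pmatrix},\qquad A_1,\ A_2,\ B+B^t\in A,\qquad \Pi\subset\ker q.$$
The triples $(A,\Pi,[q])$ determine $S$ and have finite stabilizers in $\PGL(U)\times\PGL(W)$. So they form a family of dimension $11+18=29$.

We claim that $A_1$, $A_2$ and $B+B^t$ span $A$. Otherwise $A_1=0$ or $B+B^t=0$ in a suitable basis. Recall that the nonzero quadrics of $A$ have rank at least $3$.

\emph{Case (1): $A_1=0$ in some basis.} Let $W_2\subset W$ be the second projection of $\Pi$. Then $W_2\subset\ker B$, and $W_2$ is isotropic for $B+B^t$ and for $A_2$. It cannot be isotropic for a nonzero quadric of $A$. Indeed it would then annihilate a nonzero element in the corresponding fibre of $\mathcal C_{-1}$, and $E$ would not be locally free. So $A_2=0$, the matrix $B$ is skew of rank two, and $\Pi\subset U^*\otimes\ker B$. Such triples depend on $21+4+3=28$ parameters.

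\emph{Case (2): $B$ is skew, and case (1) does not occur.} Then $A_1$ and $A_2$ are independent. Let $r\in\{3,4,5\}$ be the rank of $q$. Write $q$ as the Gram matrix of two maps $f_1,f_2:W\to\CC^r$. The skewness of $f_1^tf_2$ imposes $10$ linear conditions on $f_2$ if $f_1$ has rank $4$, and $9$ if it has rank $3$. So for $r=5,4,3$ the pairs $(f_1,f_2)$ depend on at most $30,22,15$ parameters, and $[q]$ on at most $19,15,11$. Add $0,3,6$ for $\Pi$, then $7$ for the net containing $A_1$ and $A_2$, and $2$ for the basis. The totals are $28,27,26$.

This proves the claim, so $(\Pi,[q])$ determines $A$. The pairs with $\Pi\subset\ker q$ form an irreducible variety of dimension $15+14=29$, in which ours are therefore dense. The group $\PGL(U)\times\PGL(W)$ has an open orbit on the subspaces $\Pi$. It is the orbit of the kernel of the multiplication $\VV_1\otimes\VV_3\to\VV_4$, whose stabilizer is $\PGL(2)$. Hence $\FN_{18}$ is birational to $\mathcal Q$.
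\end{proof}

\section{Nikulin surfaces of genus $10$ and seven-nodal quartics}

Let $g=10$. The class $A=L-2M$ is ample of square $2$, by Lemma \ref{La} and \eqref{hodge}. The involution of this double plane acts by $\tau x=(xA)A-x$. All $A$-degrees are even, so roots of degree $2$ are irreducible. Thus
$$n_j=A+N_j-N_8\quad(j\le7),\qquad l=\tau N_8=2A-N_8$$
are eight disjoint rational curves. The class $H=4A+M-4N_8$ satisfies
$$2H=A+\textstyle\sum n_j,\qquad H^2=4,\qquad Hn_j=0,\qquad Hl=1.$$
So $H$ is nef. A comparison of discriminants shows that $H,l,n_1,\dots,n_7$ is a basis of $\Pic S$.

By Lemma \ref{model}, $\overline S\subset\PP^3$ is a quartic with seven nodes $b_j$ and a line $l$. Since $4H-2\sum n_j-l=N_8$, the quartics singular at the $b_j$ and containing $l$ form a pencil. Its base locus is $l\cup N_8$. By dimension, $\Ft_{10}$ is birational to the space of seven general points, a general line and a member of this pencil, modulo $\PGL(4)$. Let $b_8$ be the eighth base point of the net of quadrics through the $b_j$.

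\begin{lemma}\label{octad}
The map $\Ft_{10}\dashrightarrow\mathcal{CO}$, $S\mapsto(b_1,\dots,b_8)$, is $\Sy_8$-equivariant. The fibration of $\Ft_{10}$ by the above pencils is not $\Sy_8$-invariant.
\end{lemma}
\begin{proof}
It suffices to study the transposition $(78)$. Denote by a prime the classes attached to the transposed marking. With $n=n_1+\dots+n_6$ one finds
$$\tau H'=7H-4n,\qquad \tau n_j'=2H-n-n_j\ \ (j\le6),\qquad \tau n_7'=n_7,\qquad \tau l'=N_7.$$
Let $\gamma$ be the Geiser involution of $\PP^3$, which completes $b_1,\dots,b_6$ and a variable point to an octad. It is given by the septics with multiplicity four at the six points. It contracts to $b_j$ the quadric cone through them with vertex $b_j$, and it preserves the system of quartics singular at them, \cite{Co}.

So the quartic of the transposed marking is $\gamma(\overline S)$. Its nodes are $b_1,\dots,b_6,b_8$ and its line is $\gamma(N_7)$. This proves the first assertion. The transposed pencil corresponds under $\gamma$ to a pencil with $N_7$ in its base locus, which proves the second.
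\end{proof}

The planes through $l$ cut a genus one fibration $S\to\PP^1$ of multisection index $3$. It has reducible fibres over the images $s_1,\dots,s_7$ of the nodes. Let $J$ be its Jacobian. The transcendental lattice of $J$ is an overlattice of index $3$ of that of $S$, \cite[Ch.~11]{Hu}. So $\Pic J$ has discriminant $2^7$, and it is spanned by the zero section and the components of the fibres.

Identify the fibre, the zero section and the seven components meeting the zero section with $L-N_8$, $L-M$ and $N_1,\dots,N_7$ in $\Lambda_2$. This isometry respects the ample cones. Hence $J$ is a double plane branched along a conic and a quartic, which meet in $p_1,\dots,p_8$, and it is fibred by the lines through $p_8$.

The resulting map $\Ft_{10}\dashrightarrow\Ft_2$ is $\Sy_8$-equivariant. Indeed, passing to the unique even overlattice of index $3$ does not change the $2$-part of the discriminant form, so it defines an equivariant map. The two maps differ by a permutation commuting with $\Sy_7$, which is trivial.

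Projection from $p_8$ identifies the conic with the base of the fibration and sends $p_j$ to $s_j$. Let $s_8$ be the image of $p_8$. We obtain an equivariant map
$$\Psi:\Ft_{10}\dashrightarrow\mathcal{CO}\times M_{0,8},\qquad S\mapsto\big((b_i),(s_i)\big).$$
Write $J$ as $y^2=x^3+f_8(s)x+f_{12}(s)$, and let $x_j$ be the abscissa of the node over $s_j$. Choosing coordinates for the $s_j$, we embed $\VV_4$ and $\VV_5$ in $\CC^7$ by evaluation. Multiplication gives a perfect pairing $\VV_1\times\CC^7/\VV_4\to\CC^7/\VV_5$.

\begin{lemma}
The class of $(x_j)$ in $\CC^7/\VV_4$ is nonzero, and it is annihilated by the linear form vanishing at $s_8$.
\end{lemma}
\begin{proof}
Write the conic as $w=a_1z+a_2$ and the quartic as $F=f_1z^3+\dots+f_4$, where the indices denote degrees in $s$. Then $a_1$ vanishes at $s_8$, and
$$a_1^3F=f_1w^3+g_3w^2+g_5w+g_7,\qquad g_5\equiv3f_1a_2^2 \bmod a_1.$$
The roots of $g_7$ are $s_1,\dots,s_7$. With $X=g_7/w$ the surface becomes $a_1y^2=X^3+g_5X^2+g_3g_7X+f_1g_7^2$, and $x=(X+g_5/3)/a_1$. So $3a_1(s_j)x_j=g_5(s_j)$, while $a_1$ does not divide $g_5$.
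\end{proof}

\begin{lemma}\label{mob}
On each pencil of quartics, $s_8$ is a map of degree at most one.
\end{lemma}
\begin{proof}
Choose a basis $Q_1,Q_2,Q_3$ of the net restricting to $u^2,uv,v^2$ on $l$. The pencil is $F_0+tF_\infty$, where $F_\infty=Q_1Q_3-Q_2^2$. On the plane $(u,v,ws)$, $s\in\CC^2$, a member restricts to $w$ times a cubic. Up to constants, $f_8$ and $f_{12}$ are the invariants of this cubic. For a singular cubic written in unimodular coordinates as $zq_2+q_3$, the abscissa of the node is a fixed nonzero multiple of $\disc q_2$. So $x_j$ is quadratic in $t$, with leading coefficient $x_j(F_\infty)$. It suffices to show that $(x_j(F_\infty))\in\VV_4$.

On the plane write $Q_1=u^2+wl_1$, $Q_2=uv+wl_2$ and $Q_3=v^2+wl_3$. The cubic of $F_\infty$ is $-\det\Omega_s$, where
$$\Omega_s=\begin{pmatrix}-w&u&v\\ u&l_1&l_2\\ v&l_2&l_3\end{pmatrix}.$$
For $s=s_j$ this matrix has rank one at $b_j$.

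Nets of conics have an $\SL(3)\times\SL(3)$-invariant $\Theta$ of degree $6$, the pairing of the Jacobian cubic with that of the apolar net. It is nonzero on the diagonal net. Consider a net $\mu zE_{11}+\Omega'$, with $\Omega'$ independent of $z$, and let $\Omega''$ be the lower right $2\times2$ block of $\Omega'$. A one-parameter subgroup degenerates this net to $(\mu z)\oplus\Omega''$. So on it $\Theta$ is a fixed nonzero multiple of $\mu^2\disc\det\Omega''=\disc q_2$.

Thus, up to a constant, $x_j(F_\infty)=\Theta(\Omega_{s_j})$. Replacing $s$ by $\lambda s$ amounts to replacing $w$ by $\lambda w$ and acting by $\mathrm{diag}(\lambda^{-1/2},\lambda^{1/2},\lambda^{1/2})$. So $\Theta(\Omega_s)$ is a binary quartic.
\end{proof}

\begin{theorem}
$\FN_{10}$ is rational.
\end{theorem}
\begin{proof}
Fix general points $b_j\in\PP^3$ and $s_j\in\PP^1$, $j\le7$. They correspond to subspaces $B$ and $U$ of $\CC^7$, of dimensions $4$ and $2$. A line projecting the $b_j$ to the $s_j$ is given by some $c\in(\CC^*)^7$ with $cU\subset B$. Such a $c$ is a linear relation among seven general points of the Segre variety $\PP^1\times\PP^2\subset\PP^5$. So it exists and is unique up to a scalar.

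Hence $(b_j,s_j)_{j\le7}$ determines $l$, and so the pencil. If $s_8$ were constant on the pencils, they would be the fibres of the equivariant map $\Psi$. This contradicts Lemma \ref{octad}. So $\Psi$ is birational by Lemma \ref{mob}, and Lemma \ref{Q} applies.
\end{proof}

Theorem I is now proved.

\section{Nikulin surfaces of genus $13$ and quartic scrolls}

\begin{theorem}
$\FN_{13}$ is unirational.
\end{theorem}
\begin{proof}
With exponents denoting repetition, put
$$H=L(\tfrac12(1^6,3,5)),\qquad R=L(1^5,0,2,2),\qquad h=2H-R=L(0^5,1,1,3).$$
By Lemmas \ref{La} and \ref{model}, $H$ embeds $S$ as a quartic. On it $R$ and $C=N_7$ are twisted cubics, $N_1,\dots,N_6$ are lines, and the first five lines are bisecant to $R$.

The root $\Gamma=2h-N_1-\dots-N_5$ has degree $5$. Every irreducible curve $L(b)$ has degree at least $3$: writing $H=L(a)$, its degree is $14-|b|^2+|a-b|^2$, and $|b|^2\le12$ when $|a-b|^2\le1$. So $\Gamma$ has only one component other than the $N_i$. As in Lemma \ref{La}, it is a smooth rational curve. It lies on no quadric, because $2H-\Gamma=N_6-N_7+N_8$. Hence it has at most one quadrisecant line, since two would lie with $\Gamma$ in a quadric or a plane. This line is $N_6$. Finally,
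$$4H-R-\Gamma-N_6-C=L(0^5,1,3,2)$$
is not effective. So $(R,C,\Gamma)$ determines $S$, together with its Nikulin structure.

Fix $R$. Then the pairs $(C,\Gamma)$ form a family of dimension $14$. The blow-up $\mathbb P$ of $\PP^3$ along $R$ is the $\PP^1$-bundle over $\PP^2$ of the bisecant lines. It is attached to a globally generated bundle $\mathcal E$ with $c_1=2$, and $|h|$ gives the projection of $S\subset\mathbb P$.

As $hC=2$ and $h-C$ is not effective, $C$ is a section over a smooth conic. It is given by a quotient $\OO_{\PP^1}(3)$ of the restriction of $\mathcal E$. Such curves form an irreducible unirational family of dimension $5+3=8$.

The divisor $\Gamma+N_1+\dots+N_5$ is cut on $S$ by the ruled surface $\Sigma$ over another smooth conic. On $\Sigma$ the class of $\Gamma$ is $-K_{\mathbb P}$ minus five fibres, and adjunction gives $\Gamma^2=4$. Since $C$ misses $N_1,\dots,N_5$, the length four scheme $C\cap\Sigma$ lies on $\Gamma$. So $\Gamma$ belongs to a pencil determined by $(C,\Sigma)$. As $8+5+1=14$, our pairs are dense in a $\PP^1$-bundle over the unirational family of all $(C,\Sigma)$.
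\end{proof}

\section{Nikulin surfaces of genus $9$, $16$, $22$, $24$ and double curves}

\begin{lemma}\label{quartics}
Let $p_1,\dots,p_4\in Q^3$ be independent points such that the lines $p_1p_3$ and $p_2p_4$ are not in $Q^3$. The rational normal quartics of $Q^3$ through them form an irreducible family of dimension $4$, if nonempty. It has a rational parametrization depending rationally on the $p_i$.
\end{lemma}
\begin{proof}
On such a curve $T_{Q^3}\cong\Omega_{Q^3}(2)$ is a quotient of $\Omega_{\PP^4}(2)=\OO_{\PP^1}(3)^4$. So the family is smooth of dimension $4$. Write the curve as $v+\sum c_ip_i/(s-s_i)$. It lies on $Q^3$ exactly when
$$(v,v)=0,\qquad (p_i,v)+\sum_{j\ne i}\frac{(p_i,p_j)}{s_i-s_j}\,c_j=0\quad(i=1,\dots,4).$$
The matrix of this linear system is skew and nonzero. Its Pfaffian vanishes only for finitely many cross-ratios of the $s_i$. These contribute families of dimension at most $3$. For the other cross-ratios $v\in Q^3$ is arbitrary and determines the $c_j$.
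\end{proof}

Consider the data in the following table, and put $R=H-M+C$.
$$
\begin{array}{c|c|c|c|c|c|c|c|c}
g&H&V&k&C&HR&HC&RC&Z\\ \hline
9&L-N_7-2N_8&Q^3&6&N_7&5&2&1&L-3N_7-N_8\\
16&L-2N_7-3N_8&\PP^3&6&N_7&3&4&3&2L-6N_7-5N_8\\
22&L-4N_8&T&7&0&6&0&0&N_8\\
24&L-2N_7-4N_8&Q^3&6&N_7&4&4&3&L-4N_7-3N_8
\end{array}
$$
By Lemmas \ref{La} and \ref{model}, $|H|$ maps $S$ onto a surface $\overline S\in|-K_V|$ with $k$ nodes, the images of $N_1,\dots,N_k$. For $g\ne9$ the class $R$ is a smooth rational curve. For $g=9$ it is an elliptic pencil, and we choose a smooth member $R$ as part of the data.

In each case $R$ is embedded in $V$ and passes through all the nodes. It spans the ambient projective space, as $M-C$ is not effective. For $g=24$ the same holds for $C$, by Lemma \ref{La}. The classes $H$, $R$, $C$ and the nodes determine the Nikulin structure.

The last column is $Z=-K_V-2R-N_1-\dots-N_k-C$. We have $h^0(Z)=0$ for $g=9,24$ by Lemma \ref{La}, and $h^0(Z)=1$ for $g=22$. For $g=16$ the root $Z$ is irreducible, so $h^0(Z)=1$. Otherwise it would have two components $L(b)$, and one of them would have $b_7+b_8\ge6$, so that $|b|^2\ge18$.

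Let $\NN$ be the image of $\mathcal I_{R\cup C}(-K_V)$ in $N_{R/V}^*(-K_V)$. It is a rank two bundle on $R$, of degree $-K_VR+2-2p_a(R)-RC$. In the four cases this degree is $14,11,14,11$. The equation of $\overline S$ gives a section of $\NN$ with simple zeros exactly at the nodes. So it spans a line subbundle $\KK\subset\NN$ of degree $k$. This subbundle defines a double structure on $R$.

\begin{lemma}\label{ribbon}
The anticanonical surfaces containing $R\cup C$ whose equation induces a section of $\KK$ form a projective space of dimension $h^0(Z)$.
\end{lemma}
\begin{proof}
The condition means that the equation vanishes on $C$, and vanishes doubly along $R$ on $S$. It then vanishes on $N_1,\dots,N_k$ too. Moreover $H^0(V,-K_V)$ surjects onto $H^0(\overline S,-K_V)$ with one-dimensional kernel.
\end{proof}

\begin{theorem}
$\FN_g$ is unirational for $g=9,16,22,24$.
\end{theorem}
\begin{proof}
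We choose in turn $(V,R,C)$, then $\KK$, then $\overline S$. We will show that the triples $(V,R,C)$ lie in an irreducible unirational family, and that the three choices depend on the following numbers of moduli.
$$
\begin{array}{c|cccc}
g&9&16&22&24\\ \hline
(V,R,C)&10&10&9&11\\
\KK&2&0&1&0\\
\overline S&0&1&1&0
\end{array}
$$
The last row is Lemma \ref{ribbon}. The sums are $12,11,11,11$, which are the numbers of moduli of $(S,R)$. So our surfaces are dense in the resulting tower, and it suffices to see that this is unirational.

\emph{Genus $22$.} The curve $R\subset G(1,4)$ determines $T=\langle R\rangle\cap G(1,4)$. The maps $\PP^1\to G(1,4)$ of degree $6$ form a rational variety of dimension $36$, \cite{St}. This gives $36-3-24=9$ moduli. The bundle $\NN$ is an extension of $\OO(7)$ by $\OO(7)$. So $\KK$ varies in $\PP H^0(\NN(-7))=\PP^1$.

\emph{Genus $16$ and $24$.} Now $\NN=\OO(6)\oplus\OO(5)$, so $\KK$ is unique. On $R$ and on $C$ all summands of $T_V$ have degree at least $3$. Hence the map $(R,C)\mapsto R\cap C\in\Hilb^3V$ is smooth. So in each component of the family of pairs, a general pair meets in three general points. The group $\Aut V$ is transitive on general triples.

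In $\PP^3$, passing through three given points is a linear condition on parametrized rational curves. In $Q^3$ we add a general fourth point on the curve and apply Lemma \ref{quartics}. So the family of pairs is irreducible and unirational. It has $12+16-3-15=10$ moduli for $g=16$, and $12+12-3-10=11$ for $g=24$.

\emph{Genus $9$.} We choose an elliptic normal quintic $R$, a quadric containing it, a point of $R$, and a plane through that point cutting out $C$. This gives $1+4+1+4=10$ moduli. The family is unirational. It remains so after adding an element of $\Pic^6R$, because $M_{1,3}$ is unirational.

If $\NN$ is semistable, then $\dim\Hom(\KK,\NN)=2$ for every $\KK\in\Pic^6R$. So the subbundles are open in a $\PP^1$-bundle over $\Pic^6R$. Otherwise $\NN=\KK\oplus\KK'$ with $\deg\KK'=8$, and the subbundles are the complements of $\KK'$, which form an affine plane. In both cases the tower is unirational.
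\end{proof}

\section{The unirationality of $\FN_{15}$}

In genus $15$ put $H=L-3N_8$ and $D=H-M$. Then $\overline S\subset T$ has seven nodes, $|D|$ is a pencil of elliptic septics through them, and
\begin{equation}\label{res15}
2H-2D-N_1-\dots-N_7=N_8 .
\end{equation}
So the double structure on a member of $|D|$ lies on a pencil of surfaces. However, $\KK$ is now a subbundle of degree $7$ in a bundle of degree $14$ on an elliptic curve, and this choice is not a linear one. We will parametrize a divisor of the moduli space instead, and use the pencils to move off it.

Let $\Lambda'=\Lambda_{15}+\ZZ l$, where
$$l^2=-2,\qquad lH=lN_1=lN_2=1,\qquad lN_i=0\quad(i\ge3).$$
Then $\Lambda'=\ZZ H+P$, where $P=\mathbb L+\ZZ l$ is negative definite with root system $A_3+6A_1$. The even hyperbolic lattice $\Lambda'$ has rank $10$, so it embeds primitively in the K3 lattice. Let $\Delta$ be an irreducible component of the divisor that it defines in the period space of $\Ft_{15}/\Sy_7$. Take $S$ very general in $\Delta$, marked so that $H$ is nef and $N_1,\dots,N_7$ are effective. By Lemma \ref{model}, $\overline S\subset T$ has exactly seven nodes.

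\begin{lemma}
The only line on $\overline S$ is $l$. The classes $N_8$ and $R=D-l$ are smooth rational sextics, $R$ spans $\PP^6$, and $D_0=l+R$ is a fibre of the elliptic pencil $|D|$.
\end{lemma}
\begin{proof}
Let $x=nH+\nu$ be an irreducible curve of degree $k\le5$. Then $\nu H\equiv k$ modulo $10$, and \eqref{hodge} forces $x$ and $\nu$ to be roots with $|\nu H|=k$. The roots of $P$ have degree $0$, $\pm1$ or $\pm6$. So $x=\nu$ lies in the span of $l,N_1,\dots,N_7$.

It follows that $H-R$, of degree $4$, is not effective. It also follows that each of the roots $l$, $N_8$, $R$ is an irreducible curve plus a combination of $N_1,\dots,N_7$. The combination is zero, since these roots meet the $N_j$ nonnegatively. Finally $lR=2$.
\end{proof}

\begin{proposition}
The surfaces $\overline S\subset T$ coming from $\Delta$ form a unirational family.
\end{proposition}
\begin{proof}
The equation of $\overline S$ spans a line subbundle of degree $2$ in $N^*_{l/T}(2)$. So this bundle is not $\OO(1)\oplus\OO(3)$, that is, $l$ has trivial normal bundle.

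We recall the projection from such a line, \cite{IP}. These lines form one orbit of $\Aut T$. The blow-up $\widehat T$ of $T$ along $l$ is the blow-up of $Q^3$ along a twisted cubic $\Gamma$. The exceptional divisor $E=l\times\PP^1$ over $l$ maps isomorphically onto the hyperplane section of $Q^3$ containing $\Gamma$. The exceptional divisor over $\Gamma$ is $F\sim H-2E$.

The transform $\widehat R$ of $R$ satisfies $\widehat RE=\widehat RF=2$, and it maps onto a rational normal quartic. The scheme $\widehat R\cap E$ lies on the line $l\times\{\mathrm{pt}\}$ defined by the subbundle above. The normal bundle of $\widehat R$ has degree $8$. It contains a subbundle $\OO(3)$ tangent to $\overline S$, since $R$ passes through five nodes. So all its summands have degree at least $3$.

Hence $\widehat R\mapsto\widehat R\cap E$ is smooth, and so is $\widehat R\mapsto(\widehat R\cap E,\widehat R\cap F)$ where these two schemes are disjoint. So $\widehat R$ is a limit of transforms of rational normal quartics through two general points of $\Gamma$ and two general points of a general line $l\times\{\mathrm{pt}\}$. By Lemma \ref{quartics}, the pair $(l,R)$ lies in an irreducible unirational family with $2+2+3+4-3=8$ moduli.

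The equation of $\overline S$ also spans a line subbundle $\KK\subset N^*_{D_0/T}(2)$. On $l$ both have degree $2$, so $\KK|_l$ is unique. On $R$ they have degrees $5$ and $12$. Agreement with $\KK|_l$ along $l\cap R$ places $\KK|_R$ in a given subsheaf of degree $10$, which is then $\OO(5)^2$. So $\KK$ varies in a $\PP^1$.

As in Lemma \ref{ribbon}, the relation \eqref{res15} shows that $\overline S$ then varies in a pencil. Since $8+1+1=\dim\Delta$, our surfaces are dense in this unirational tower.
\end{proof}

\begin{theorem}
$\FN_{15}$ is unirational.
\end{theorem}
\begin{proof}
Take $\overline S$ as above and a general member $D$ of its elliptic pencil. Let $\KK\subset N_{D/T}^*(2)$ be the subbundle of degree $7$ spanned by the equation of $\overline S$. By \eqref{res15} it defines a pencil $\{\overline S_t\}$ with $\overline S_0=\overline S$ and base locus $D\cup N_8$.

A general $\overline S_t$ is singular at the seven zeros of a section of $\KK$. By openness these are nodes, and there is no other singularity. So $H$, $D$ and the exceptional curves span a primitive copy of $\Lambda_{15}$. The triples $(\overline S,D,\overline S_t)$ form a unirational variety, which maps to the period space of $\Ft_{15}/\Sy_7$. The closure of its image contains $\Delta$. So the map is dominant unless this closure is $\Delta$.

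In that case every $\overline S_t$ contains a line. The base locus contains none, so a complete family of these lines sweeps out a surface $\Sigma\in|\OO_T(m)|$. A point outside the base locus lies on only one member of the pencil, and $l$ is the only line on $\overline S$. So $\Sigma\cap\overline S$ contains $l$ and is supported on $l\cup D\cup N_8$. On $S$ this gives
$$mH\sim al+bD+\sum_{i=1}^8c_iN_i,\qquad a>0.$$
Then $l\in\Lambda_{15}\otimes\mathbb Q$, which is false.
\end{proof}

This completes the proof of Theorem II.

\end{document}
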